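\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb R}
\newcommand{\G}{{\vec G}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\covered}{\lessdot}
\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\piup}{\pi^\uparrow}

\begin{document}
\title{Cambrian fans of types A and B: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Reading's theorem that the Cambrian fans of types~A and~B are combinatorially isomorphic to the normal fans of the generalized associahedra.
The main step is to identify the Cambrian congruence, which is defined by generators, with the partition of the weak order into fibers of a map to triangulations.
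Earlier proofs of this step use the theory of forcing among join-irreducible elements.
We replace that theory by one explicit computation with meets and joins, which serves for both types.
The descriptions of the Cambrian lattices by diagonal flips and by pattern avoidance follow.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Triangulations of a convex polygon index the vertices of the associahedron, and centrally symmetric triangulations index the vertices of the cyclohedron.
These polytopes are the generalized associahedra~\cite{CFZ,FZ} of types~A and~B.
Reading~\cite{cambrian} discovered that their combinatorics emerges from the weak order when one imposes a single relation for each edge of the Coxeter diagram.

Let $(W,S)$ be a finite Coxeter system and let $\G$ be an orientation of its diagram.
To an arrow $s\to t$ with label $m$, attach the relation
\begin{equation}\label{relation}
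t\equiv tst\cdots\qquad(m-1\text{ factors on the right}).
\end{equation}
The finest lattice congruence on the right weak order satisfying all of these relations is the \emph{Cambrian congruence} $\Theta(\G)$, and the quotient is the \emph{Cambrian lattice} $\C(\G)$.
Gluing together the regions of the Coxeter arrangement in each class produces the maximal cones of the \emph{Cambrian fan} $\F(\G)$.
Our purpose is to give a simple proof of the following result, which is \cite[Theorem~1.3]{cambrian}.

\begin{theorem}\label{main}
Let $W$ be of type~A or~B and let $\G$ be any orientation of its diagram.
Then $\F(\G)$ is combinatorially isomorphic to the normal fan of the generalized associahedron for $W$.
\end{theorem}

We also recover the realizations of $\C(\G)$ by triangulations and by permutations given in \cite[Theorems~6.3--6.5 and~7.4--7.6]{cambrian}.
These are Theorems~\ref{flips} and~\ref{patterns} below.

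The difficulty in Theorem~\ref{main} is to find out what the relations \eqref{relation} imply.
In~\cite{cambrian}, a map $\eta$ from $W$ to triangulations is obtained from iterated fiber polytopes, and its fibers are shown to form a congruence.
The proof that \eqref{relation} generates this congruence relies on the determination in~\cite{congruence} of the forcing order on all join-irreducible elements, followed in type~B by a long case analysis.
Noncrossing arc diagrams~\cite{arcs,shardpoly} make the forcing order much easier to use, and Barnard, Reading and Tharp~\cite{BRT} apply them to shorten the type-B argument considerably.
Their proof still passes through the description of the whole forcing order, which they derive from the theory of shards.
The extension of Theorem~\ref{main} to all finite types, due to Reading~\cite{sortcamb} and Reading and Speyer~\cite{RS}, uses shards together with the theory of sortable elements.

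The proof given here needs no fiber polytopes, shards, join-irreducible elements or sortable elements.
It rests on two observations.
First, the congruence defined by $\eta$ can be assembled one letter at a time, from congruences whose projections are visibly order-preserving (Proposition~\ref{congruence}).
Second, joining a relation \eqref{relation} with the longest element of a maximal parabolic subgroup gives a relation $u\equiv v$ from which the required equivalences $x\equiv y$ can be read off as
\[x=x\join(y\meet u)\equiv x\join(y\meet v)=y\]
(Proposition~\ref{forcing}).
In type~B one configuration needs a short reduction before this formula applies.
The second observation is the main simplification, and we have not found it in the literature.

The other ingredients have known sources.
The map $\eta$ and the criterion of Lemma~\ref{swap} come from~\cite{cambrian}, which builds on work of Bj\"orner and Wachs~\cite{BW} and Reiner~\cite{Reiner}.
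We describe $\eta$ and the cones of the fan by means of oriented dual trees, the \emph{spines} of Lange and Pilaud~\cite{LP}.
The one-letter congruences are among the permutree congruences of Pilaud and Pons~\cite{PP}, and the idea of treating the letters separately appears in~\cite{PPT}.
Recognizing a congruence by its two projections is a standard device; see \cite[Section~3]{cambrian}.
Everything we need from these papers is proved below.

Section~\ref{weak} lists the standard facts that we assume.
Section~\ref{eta} constructs $\eta$, and Section~\ref{cong} shows that its fibers are the Cambrian classes.
Theorem~\ref{main} is proved in Section~\ref{fans}, and the lattices are described in Section~\ref{lattices}.

\section{The weak order in types A and B}\label{weak}

In this section we fix notation and recall some background, for which see~\cite{BB}.
Let $X=\{1,\ldots,n\}$ if $W=S_n$, and let $X=\{\pm1,\ldots,\pm n\}$ if $W=B_n$.
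We call the elements of $X$ \emph{letters}, and regard the symmetric group $S_X$ as the set of \emph{words} that use each letter once.
A pair of letters $(a,b)$ with $a<b$ is an \emph{inversion} of a word $x$ if $b$ precedes $a$, and a \emph{non-inversion} otherwise.
The weak order compares the sets $I(x)$ of inversions by containment.
Its covers are the \emph{swaps} $\cdots ab\cdots\covered\cdots ba\cdots$ with $a<b$.

The weak order is a lattice, with the following classical description~\cite{GR}.
The inversions of $x\join y$ are the transitive closure of the inversions of $x$ and $y$.
The non-inversions of $x\meet y$ are the transitive closure of the non-inversions of $x$ and $y$.
Reversal of words is the anti-automorphism $x\mapsto xw_0$.

The group $B_n$ consists of the words $x_{-n}\cdots x_{-1}x_1\cdots x_n$ with $x_{-i}=-x_i$, and its weak order is induced from $S_X$.
It is a sublattice of $S_X$, being the fixed set of the automorphism that reverses a word and negates its letters.
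A cover in $B_n$ changes $ab$ to $ba$ and also $(-b)(-a)$ to $(-a)(-b)$; these are the same swap when $a=-b$.
In both types, right multiplication by $s_i$ for $i\ge1$ exchanges positions $i$ and $i+1$.
In type~B it also exchanges $-i$ and $-i-1$, while $s_0$ exchanges positions $-1$ and $1$.

A congruence \emph{contracts} a cover $x\covered y$ if $x\equiv y$.
Congruence classes of a finite lattice are intervals.

We encode $\G$ as follows.
If $s_{c-1}$ and $s_c$ both exist, call the letter $c$ \emph{up} when $s_c\to s_{c-1}$ and \emph{down} when $s_{c-1}\to s_c$.
Call the remaining positive letters up or down arbitrarily.
In type~B, give $-c$ the opposite label to $c$.
A \emph{witness} for a swap of $a<b$ is a letter $c$ with $a<c<b$ such that
\begin{center}
$c$ is up and precedes the pair,\quad or\quad $c$ is down and follows the pair.
\end{center}
In a cover of $B_n$, the letter $c$ is a witness for $(a,b)$ exactly when $-c$ is a witness for $(-b,-a)$.
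So in either type it makes sense to call a cover of $W$ \emph{witnessed}.

The two sides of each relation \eqref{relation} are the ends of one of the following chains.
We show only the letters involved, omitting the mirror-image letters when $c\ge 2$.
\begin{equation}\label{table}
\begin{array}{ll}
c\ge2\text{ up:}&(c,\,c-1,\,c+1)\covered(c,\,c+1,\,c-1)\\[2pt]
c\ge2\text{ down:}&(c-1,\,c+1,\,c)\covered(c+1,\,c-1,\,c)\\[2pt]
c=1\text{ up:}&(-2,1,-1,2)\covered(1,-2,2,-1)\covered(1,2,-2,-1)\\[2pt]
c=1\text{ down:}&(-1,-2,2,1)\covered(-1,2,-2,1)\covered(2,-1,1,-2)
\end{array}
\end{equation}
The last two rows occur only in type~B.
Every cover in \eqref{table} is witnessed by $c$.

Finally, we recall the target of Theorem~\ref{main}; see \cite[Section~3.5]{FZ} and~\cite{CFZ}.
The normal fan of a generalized associahedron is simplicial.
For $S_n$, the underlying simplicial complex has the diagonals of an $(n+2)$-gon as vertices and the triangulations as maximal faces.
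For $B_n$, the vertices are the orbits of diagonals of a $(2n+2)$-gon under central symmetry, and the maximal faces are the centrally symmetric triangulations.

\section{The map $\eta$}\label{eta}

In this section we attach a triangulation to each word and determine the effect of a swap.
All polygons are convex and have no two vertices on a vertical line.
A segment counts as a degenerate polygon.
The vertices other than the leftmost and the rightmost are \emph{inner}.

Let $Q$ be a polygon whose inner vertices are the letters, increasing from left to right, with the up letters on the upper boundary and the down letters on the lower boundary.
For example, we can put the letters on a circle and add the ends of the horizontal diameter.
In type~B we choose $Q$ centrally symmetric, so that the half-turn takes $c$ to $-c$.

Let $T$ be a triangulation of $Q$, viewed as a set of diagonals.
Label each triangle by its middle vertex in the left-to-right order.
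Each letter $c$ labels exactly one triangle $\Delta_c$, namely the one that the vertical line through $c$ enters at $c$.
For $\delta\in T$, let $\delta^-$ and $\delta^+$ be the labels of the triangles immediately below and above $\delta$.
The pairs $\{\delta^-,\delta^+\}$ are the edges of a tree on $X$, the dual tree of $T$.
A word \emph{fits} $T$ if $\delta^-$ precedes $\delta^+$ for every $\delta\in T$.

\begin{lemma}\label{peel}
Each word $x$ fits exactly one triangulation $\eta(x)$.
\end{lemma}
\begin{proof}
We use induction on the number of inner vertices.
Let $c$ be the first letter of $x$.
If $x$ fits $T$, then no diagonal borders $\Delta_c$ from below, and this determines $\Delta_c$.
If $c$ is down, $\Delta_c$ is spanned by $c$ and its two neighbors in $Q$.
Removing it leaves a polygon whose inner vertices are the other letters.
If $c$ is up, $\Delta_c$ is spanned by $c$ and the edge of $Q$ directly beneath $c$.
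Removing it leaves two polygons, whose inner vertices are the letters less than $c$ and the letters greater than $c$ respectively.
In both cases the remaining letters stay up or down as they were.

Conversely, in any triangulation containing this triangle, the diagonals bordering it have $\delta^-=c$.
So $x$ fits such a triangulation exactly when its subwords fit the triangulations of the remaining polygons.
\end{proof}

Turning the picture upside down, we can equally well remove the triangle of the last letter.
The remaining letters are then split in two when that letter is down.

\begin{lemma}\label{swap}
Let $x\covered y$ be a swap of $a<b$ in $S_X$.
If it has a witness, then $\eta(x)=\eta(y)$.
Otherwise $\eta(x)$ has a diagonal $\delta$ with $(\delta^-,\delta^+)=(a,b)$, and $\eta(y)$ is obtained by flipping $\delta$ to a diagonal of greater slope.
\end{lemma}
\begin{proof}
Remove the triangles of the letters preceding the pair, from first to last, and then those of the letters following the pair, from last to first.
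These triangles are the same for $x$ and for $y$.
At each stage, the inner vertices of each polygon form an interval among the remaining letters.
Thus $a$ and $b$ end in different polygons if and only if there is a witness.
In that case only two triangles remain, and $\eta(x)=\eta(y)$.

Otherwise a quadrilateral with inner vertices $a$ and $b$ remains.
One of its two triangulations is fit by $ab$ and the other by $ba$.
Let $\delta$ be its diagonal of smaller slope.
The left end of the other diagonal lies below $\delta$ and the right end lies above $\delta$.
Since $\delta^-$ and $\delta^+$ are the medians of these respective ends with the two ends of $\delta$, we have $\delta^-\le\delta^+$.
Hence $(\delta^-,\delta^+)=(a,b)$ and $\delta\in\eta(x)$.
\end{proof}

It follows that a cover $x\covered y$ of $W$ has $\eta(x)=\eta(y)$ if and only if it is witnessed.
Indeed, a witnessed cover consists of one or two witnessed swaps.
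If the cover is not witnessed, then $y$ does not fit $\eta(x)$, because $b$ precedes $a$ in $y$.

\section{The Cambrian congruence}\label{cong}

This section is devoted to the following theorem.

\begin{theorem}\label{fibers}
The classes of $\Theta(\G)$ are the fibers of the restriction of $\eta$ to $W$.
\end{theorem}

We first show that the fibers form a congruence, and then that no finer congruence satisfies \eqref{relation}.

\begin{proposition}\label{congruence}
The fibers of $\eta$ are the classes of a lattice congruence on $S_X$.
\end{proposition}
\begin{proof}
A fiber is the set of linear extensions of a partial order, so it is connected by swaps.
By Lemma~\ref{swap}, the fibers are therefore the classes of the equivalence relation generated by witnessed swaps.
An equivalence relation generated by congruences is a congruence.
So it suffices to treat the swaps witnessed by a single letter $c$, and by reversal we may take $c$ to be up.

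These swaps fix the prefix ending in $c$, and shuffle the later letters less than $c$ with the later letters greater than $c$.
Let $\pidown x$ be the shuffle that puts the smaller letters first, and let $\piup x$ be the one that puts the larger letters first.
The fibers of each of these two maps are the shuffle classes.
Both maps affect only the pairs $(a,b)$ with $a<c<b$, and for those pairs
\begin{align*}
(a,b)\in I(\pidown x)&\iff (a,b)\in I(x)\text{ and }(c,b)\in I(x),\\
(a,b)\in I(\piup x)&\iff (a,b)\in I(x)\text{ or }(a,c)\in I(x).
\end{align*}
Hence both maps are order-preserving, and $\pidown x\le x\le\piup x$.
Applying the idempotent map $\pidown$ to the inequalities $\pidown(x\meet z)\le(\pidown x)\meet z\le x\meet z$ gives $\pidown(x\meet z)=\pidown((\pidown x)\meet z)$.
So the class of $x\meet z$ depends only on $z$ and the class of $x$.
The dual argument with $\piup$ handles joins.
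\end{proof}

\begin{proposition}\label{forcing}
A congruence on $W$ satisfying the relations \eqref{relation} contracts every witnessed cover.
\end{proposition}
\begin{proof}
Let $x\covered y$ exchange $a<b$, with witness $c$.
In type~B, replacing $(a,b,c)$ by $(-b,-a,-c)$ if necessary, we assume $c>0$.

We may also assume that $c$ is up, by a symmetry already used in~\cite{cambrian}.
For an arrow $s\to t$, let $w_J$ be the longest element of the subgroup $W_J$ generated by $s$ and $t$, so that \eqref{relation} reads $t\equiv sw_J$.
For $w\in W_J$, the inversions of $ww_Jw_0$ are those of $w$ together with those of $w_Jw_0$, so $w\join w_Jw_0=ww_Jw_0$.
Joining the relation with $w_Jw_0$ thus gives $tw_Jw_0\equiv sw_0$.
In other words, reversal of words carries our congruence to one satisfying the relation for $t\to s$.
So reversal exchanges up with down, as well as preceding with following.

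Now $c$ is up and $y=\cdots c\cdots ba\cdots$.
The relation for $s_c\to s_{c-1}$ is $s_{c-1}\equiv g$, where $g$ is the top of the first or third chain in \eqref{table}.
Let $u$ be the longest element of the subgroup generated by $S\setminus\{s_c\}$, and let $v=u\join g$.
Since $s_{c-1}\le u$, we have
\[u\equiv v.\]
The inversions of $u$ are the pairs lying within one of the blocks $\{i:i<-c\}$, $\{i:|i|\le c\}$ and $\{i:i>c\}$ of $X$.
We claim that
\begin{equation}\label{claim}
\text{every non-inversion $(i,k)$ of $v$ has $i=c$ or $k=-c$.}
\end{equation}
Suppose $i<k$ with $i\ne c$ and $k\ne-c$.
List in increasing order $i$, the letters between $i$ and $k$ other than $\pm c$, and $k$.
If two consecutive terms lie in different blocks, they form one of the pairs $(c-1,c+1)$, $(-c-1,-c+1)$ when $c\ge2$, or one of the pairs $(-1,2)$, $(-2,1)$, $(-2,2)$ when $c=1$.
By \eqref{table}, such a pair is an inversion of $g$.
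So $(i,k)\in I(v)$ by transitivity, proving \eqref{claim}.

Call the cover \emph{exceptional} if $W=B_n$, $a<-c$, and $-c$ also precedes the pair.

\smallskip\noindent
\emph{Case 1: The cover is not exceptional.}
We show that $(a,b)\in I(y\meet v)$.
If not, there is a sequence $a=i_0<i_1<\cdots<i_r=b$ in which each step is a non-inversion of $y$ or of $v$.
Suppose that $i_j$ is weakly to the right of $a$ in $y$, so that $i_j\ne c$.
By \eqref{claim}, either $(i_j,i_{j+1})$ is a non-inversion of $y$ or $i_{j+1}=-c$.
Either way $i_{j+1}$ is to the right of $a$ in $y$, in the second instance because the cover is not exceptional.
By induction $b$ is to the right of $a$ in $y$, which is false.

Thus $y\meet v\not\le x$, and since $y$ covers $x$ we get $x\join(y\meet v)=y$.
On the other hand $y\meet u\le x$, because neither $(a,b)$ nor $(-b,-a)$ is an inversion of $u$.
Therefore
\[x=x\join(y\meet u)\equiv x\join(y\meet v)=y.\]

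\smallskip\noindent
\emph{Case 2: The cover is exceptional.}
The letters $c$ and $-c$ occupy opposite positions and both precede $a$.
So $y=xs_i$ for some $i\ge2$, with $\pm c$ in positions of absolute value less than $i$.
Each $r\in\{s_0,\ldots,s_{i-2}\}$ commutes with $s_i$, so $x\covered y$ and $xr\covered yr$ are opposite edges of a square in the weak order.
A congruence contracts both of these edges or neither.
Rearranging the middle positions by such steps, we may assume that $-c$ is in position $i-1$.
Consider the elements of $B_n$ that differ as follows in positions $i-1,i,i+1$, and correspondingly in the opposite positions:
\[x=(-c,a,b),\qquad y=(-c,b,a),\qquad z=(a,-c,b),\qquad z'=(a,b,-c).\]
The cover $z\covered z'$ exchanges $-c$ and $b$, has $c$ as a witness, and is not exceptional.
By Case~1, $z\equiv z'$, so $x=x\join z\equiv x\join z'$.
But $x\join z'$ has the inversions $(a,-c)$ and $(-c,b)$, hence $(a,b)$, and by symmetry $(-b,-a)$.
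Thus $x\le y\le x\join z'$, and $x\equiv y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibers}]
Since $W$ is a sublattice of $S_X$, Proposition~\ref{congruence} shows that the fibers of $\eta$ on $W$ form a congruence.
It satisfies \eqref{relation} because the covers in \eqref{table} are witnessed, so each class of $\Theta(\G)$ lies in a fiber.
Conversely, each fiber is an interval of $W$, and so is connected by covers.
These covers are witnessed, so $\Theta(\G)$ contracts them by Proposition~\ref{forcing}.
\end{proof}

\section{Cambrian fans}\label{fans}

In this section we find the cone of each fiber and prove Theorem~\ref{main}.
Let $V$ be $\reals^X$ modulo the constant vectors.
The region of a word $x$ consists of the points $p\in V$ whose coordinates increase weakly when read in the order $x$.
For a triangulation $T$, the regions of the words fitting $T$ have union
\[K(T)=\{p\in V:p_{\delta^-}\le p_{\delta^+}\text{ for all }\delta\in T\}.\]

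A diagonal $\delta$ cuts $Q$ into a lower polygon and an upper polygon.
Let $r_\delta\in V$ be the indicator vector of the set of inner vertices of the upper polygon.
For every $T$ containing $\delta$, this is the set of labels of the triangles in the upper polygon.
Because the dual graph of $T$ is a tree, the differences $p_{\delta^+}-p_{\delta^-}$ for $\delta\in T$ are coordinates on $V$, and the vectors $r_\delta$ form the dual basis:
\begin{equation}\label{expansion}
p=\sum_{\delta\in T}(p_{\delta^+}-p_{\delta^-})\,r_\delta .
\end{equation}
In particular, $K(T)$ is the simplicial cone spanned by $\{r_\delta:\delta\in T\}$.

\begin{lemma}\label{unique}
For $p\in V$, the nonzero terms of \eqref{expansion}, indexed by their diagonals, are the same for all $T$ with $p\in K(T)$.
\end{lemma}
\begin{proof}
These triangulations are the $\eta(x)$ such that the region of $x$ contains $p$.
Any two such words are connected by swaps of letters $a,b$ with $p_a=p_b$.
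By Lemma~\ref{swap}, such a swap either keeps the triangulation or flips a diagonal whose coefficient is $p_b-p_a=0$.
Neither changes the nonzero terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $W=S_n$.
By Theorem~\ref{fibers}, the maximal cones of $\F(\G)$ are the cones $K(T)$.
By Lemma~\ref{unique}, the cones spanned by two noncrossing sets of diagonals meet in the cone spanned by the common diagonals, and distinct sets span distinct cones.
So $\F(\G)$ is a simplicial fan whose complex consists of the noncrossing sets of diagonals of the $(n+2)$-gon $Q$, as required.

Now let $W=B_n$, so that $Q$ has $2n+2$ vertices.
The Coxeter arrangement of $B_n$ is the restriction of that of $S_X$ to the subspace $V_B\subseteq V$ represented by vectors with $p_{-i}=-p_i$.
The half-turn of $Q$ exchanges above and below, so $(-\delta)^{\pm}$, computed in $-T$, equals $-(\delta^{\mp})$, computed in $T$.
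Hence an element of $B_n$ that fits $T$ also fits $-T$.
By Lemma~\ref{peel}, $\eta$ takes $B_n$ to centrally symmetric triangulations.

Let $T$ be any centrally symmetric triangulation.
For $p\in V_B$, the coefficients of $\delta$ and $-\delta$ in \eqref{expansion} agree.
Also $r_\delta+r_{-\delta}\in V_B$, since the indicator vectors satisfy $r_{-\delta}(i)=1-r_\delta(-i)$.
So $K(T)\cap V_B$ is the simplicial cone spanned by the vectors $r_\delta+r_{-\delta}$, one for each orbit $\{\delta,-\delta\}\subseteq T$.
It meets the interior of $K(T)$, so it has full dimension in $V_B$.
It is therefore the union of the regions of the elements of $B_n$ that fit $T$, and in particular such elements exist.
By Theorem~\ref{fibers}, these cones are the maximal cones of $\F(\G)$.
By Lemma~\ref{unique}, they intersect according to their common orbits.
The resulting complex is the type-B complex of Section~\ref{weak}.
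\end{proof}

\section{Cambrian lattices}\label{lattices}

We close by deducing the two combinatorial models of $\C(\G)$.

\begin{theorem}\label{flips}
In type~A, $\C(\G)$ is isomorphic to the order on triangulations of $Q$ whose covers are the slope-increasing flips.
In type~B, it is isomorphic to the order on centrally symmetric triangulations whose covers are the slope-increasing flips of a diameter or of a symmetric pair of diagonals.
\end{theorem}
\begin{proof}
We have seen that $\eta$ identifies the classes with these triangulations.
The covers in a quotient of a finite lattice are the images of the uncontracted covers.
Indeed, if $x\covered y$ and $[x]\le[w]\le[y]$, then $w\equiv x\join(w\meet y)\in\{x,y\}$.
Conversely, a cover $[x]\covered[y]$ is the image of a step in a saturated chain from $x\meet y$ to $y$.

By Lemma~\ref{swap}, an uncontracted cover consisting of one swap flips one diagonal and increases its slope.
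In type~B that diagonal is a diameter, by symmetry.
A cover consisting of two swaps involves four distinct letters, so it flips $\delta$ and $-\delta$ in quadrilaterals with no common triangle, increasing both slopes.
Finally, every flip arises.
For $\delta\in T$, the facet $p_{\delta^-}=p_{\delta^+}$ of the cone of $T$ contains a facet of a region in that cone, and crossing it exchanges $\delta^-$ and $\delta^+$.
\end{proof}

\begin{theorem}\label{patterns}
The lattice $\C(\G)$ is isomorphic to the subposet of $W$ consisting of the words with no subword $cba$ with $c$ up and no subword $bac$ with $c$ down, where $a<c<b$.
This subposet is a sublattice of $W$.
\end{theorem}
\begin{proof}
A quotient of a finite lattice is isomorphic to the subposet of class minima.
A word is the minimum of its class exactly when it has no witnessed lower cover, that is, no such subword with $b$ and $a$ adjacent.
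Given any such subword, somewhere from $b$ to $a$ a letter greater than $c$ is immediately followed by a letter less than $c$.
So the adjacency requirement can be dropped.

For $c$ up, the condition on $x$ says that $(a,b)\in I(x)$ implies $(c,b)\in I(x)$ whenever $a<c<b$.
Let $x$ and $y$ satisfy it.
A chain of inversions of $x$ or $y$ from $a$ to $b$ has a step $(i,k)$ with $i\le c<k$.
Replacing this step by $(c,k)$ and discarding the earlier steps gives a chain from $c$ to $b$, so $x\join y$ satisfies the condition.
In a chain of non-inversions of $x$ or $y$ from $c$ to $b$, the first step $(c,k)$ can be replaced by $(a,k)$, so $x\meet y$ satisfies it too.
The argument for $c$ down is symmetric.
\end{proof}

\end{document}
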